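\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tth}{\widetilde{h}}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}
\title{Tautological systems and Bernstein's functional equation}
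\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Narv\'aez Macarro and Sevenheck that the tautological system of a strongly Koszul reductive linear free divisor underlies a mixed Hodge module, for their full range of parameters. Spencer resolutions are replaced by a geometric series and Bernstein's functional equation, and the Radon transformation by a change of coordinates.
\end{abstract}

\section{Introduction}

This paper deals with the Hodge theory of \emph{tautological systems}. Such a system is a cyclic $\cD$-module attached to a linear action of an algebraic group, an invariant subvariety and a character of the Lie algebra (see \cite{Hot}). For a torus one gets the GKZ-systems. Narv\'aez Macarro and Sevenheck studied in \cite{NS} the systems coming from the symmetry group of a linear free divisor. Our aim is a simpler proof of their main result \cite[Theorems 1.1 and 4.6]{NS}, which reads as follows. The terminology is recalled in sections \ref{sec:Free} and \ref{sec:Taut}.

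\begin{theorem}[See Lemma \ref{lem:Presentation} and Theorem \ref{theo:MHM} below]\label{theo:Main}
Let $D=\{h=0\}\subset V=\dC^n$ be a strongly Koszul reductive linear free divisor, with $h$ reduced, and let $p\in V\setminus D$. Let $\delta_1^\vee,\ldots,\delta_{n-1}^\vee$ be a basis of the vector fields on $V^\vee$ that annihilate the equation of the dual divisor. Write $b_h(s)$ for the Bernstein-Sato polynomial of $h$, and put
$$
c:=\min\Big(\dZ\cap\bigcup_{k\geq 0}\big(k+n\cdot\{\textup{roots of }b_h(s)\}\big)\Big).
$$
Then for every integer $\beta_0<c$, the tautological system
\begin{equation}\label{eq:Taut}
\cM=\frac{\cD_{\tV^\vee}}{\big(h(p)\partial_{\lambda_0}^n-h(\partial_{\lambda_1},\ldots,\partial_{\lambda_n}),\ \delta_1^\vee,\ldots,\delta_{n-1}^\vee,\ \sum_{i=0}^n\lambda_i\partial_{\lambda_i}+(n+1)+\beta_0\big)}
\end{equation}
underlies a mixed Hodge module on $\tV^\vee=\dA^1_{\lambda_0}\times V^\vee$.
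\end{theorem}

The proof in \cite{NS} has two steps, modelled on the toric case \cite{SW,Rei}. One writes $\cM$ as the Fourier-Laplace transform of a module $\check{\cM}$, and shows first that the coordinate $w_0$ dual to $\lambda_0$ is invertible on $\check{\cM}$. This uses Spencer complexes of Lie-Rinehart algebras: one of them is shown to resolve $\check{\cM}$, and is then compared with the Spencer resolution of the Bernstein module of $h$ (see \cite{NM}). In the second step, $\cM$ is expressed as a Radon transform by adapting the arguments of \cite{Rei}. More recently, G\"orlach and Sevenheck \cite{GoSe} developed a duality theory based on Chevalley-Eilenberg complexes, and used it to enlarge the set of parameters for which $\check{\cM}$ underlies a complex mixed Hodge module. We do not treat these further parameters. Complexes of the same type are used for homogeneous spaces in \cite{GRSSW,GRSW}.

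We keep the two steps, but construct no resolution. Bernstein's equation gives the surjectivity of $w_0$ by a standard argument. It does not by itself give injectivity, but it reduces this question to the subspace of $\check{\cM}$ obtained from the generator without using $\partial_{w_0}$. Our main observation (Lemma \ref{lem:Series}) is that a geometric series embeds this subspace into an explicit module $B$ of polar parts. The same argument then yields $\check{\cM}\cong B$. For the second step, a change of coordinates exhibits the Fourier-Laplace transform of $B$ as a direct image (Proposition \ref{prop:Fourier}).

No statement of \cite{NS} is used. Besides textbook material on $\cD$-modules, we quote the existence of the standard functors on mixed Hodge modules, and two facts from \cite{dGMS} which serve only to write $\cM$ in the form \eqref{eq:Taut}.

We close the introduction with some conventions. The spaces $V$ and $\tV=\dC\times V$ have coordinates $w_1,\ldots,w_n$ and $w_0,\ldots,w_n$, coordinate rings $A_V$ and $A_{\tV}$, and Weyl algebras $D_V$ and $D_{\tV}$. The dual coordinates are $\lambda_i$. All varieties are affine, and we identify algebraic left $\cD$-modules with their global sections.

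\begin{definition}
The Fourier-Laplace transform $\FL(N)$ of a $D_{\tV}$-module $N$ is the vector space $N$, on which $\partial_{\lambda_i}$ acts as $w_i$ and $\lambda_i$ acts as $-\partial_{w_i}$, for $i=0,\ldots,n$.
\end{definition}

\section{Free divisors and the annihilator of the powers of $h$}
\label{sec:Free}

In this section and the next, $h\in A_V$ is a reduced quasi-homogeneous polynomial of degree $d\in\dZ_{>0}$ with Euler field $\chi$, so that $\chi(h)=d\cdot h$. We suppose that $D=\{h=0\}$ is free. More precisely, the module $\Der(-\log D)$ of vector fields $\delta$ with $\delta(h)\in A_Vh$ has a basis $\delta_1,\ldots,\delta_{n-1},\chi$ with $\delta_i(h)=0$. Write $\sigma(P)\in\Gr D_V=A_V[\xi_1,\ldots,\xi_n]$ for the principal symbol of an operator $P$. We assume that $D$ is \emph{strongly Koszul} (see \cite[Definition 7.1]{GrSch}):
\begin{itemize}
\item[(SK)] The sequence $h,\sigma(\delta_1),\ldots,\sigma(\delta_{n-1})$ is regular in $\Gr D_V$.
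\end{itemize}
Put $J:=\sum_{i=1}^{n-1}D_V\delta_i$. This left ideal does not depend on the choice of the $\delta_i$. Hypothesis (SK) enters only through the following lemma. Its statement and the induction on symbols are known (compare \cite{CN02,CN09,NM}), and we include the full argument.

\begin{lemma}\label{lem:Ann}
If $P\in D_V$ satisfies $P(h^k)=0$ for all integers $k\geq0$, then $P\in J$.
\end{lemma}

\begin{proof}
Let $I_r\subset\Gr D_V$ be the ideal generated by $\sigma(\delta_1),\ldots,\sigma(\delta_r)$. We check by induction on $r$ that $h$ is not a zero divisor modulo $I_r$, the case $r=0$ being clear. If $hf\equiv g\,\sigma(\delta_r)$ modulo $I_{r-1}$, then (SK) gives $g\equiv hg'$ modulo $I_{r-1}$ for some $g'$. Hence $h(f-g'\sigma(\delta_r))\in I_{r-1}$, and so $f\in I_r$.

We now argue by induction on the order $\ell$ of $P$. If $\ell=0$, then $P=P(1)=0$. In general, $h^{-k}P(h^k)$ is a polynomial in $k$ with coefficients in $A_V[h^{-1}]$. Its coefficient of $k^\ell$ is the value of $\sigma(P)$ at $\xi_i=\partial_{w_i}(h)/h$, so this value is zero. The fields $h\partial_{w_i}$ lie in $\Der(-\log D)$, and therefore
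$$
h^\ell\sigma(P)\equiv a\cdot\sigma(\chi)^\ell \mod I_{n-1}
$$
for some $a\in A_V$. The same substitution sends $\sigma(\delta_i)$ to $0$ and $\sigma(\chi)$ to $d$, whence $a=0$. By the first paragraph, $\sigma(P)\in I_{n-1}$. Thus there are $P_i\in D_V$ such that $P-\sum_iP_i\delta_i$ has order less than $\ell$, and this operator still kills every $h^k$.
\end{proof}

Recall that $b_h(s)$ is the monic polynomial of least degree with $b_h(s)h^s\in D_V[s]h^{s+1}$.

\begin{corollary}\label{cor:Bernstein}
There is an operator $Q\in D_V$ such that $b_h(\chi/d)-Qh\in J$.
\end{corollary}

\begin{proof}
Write $b_h(s)h^s=\sum_j(s+1)^jQ_jh^{s+1}$ with $Q_j\in D_V$, and put $Q:=\sum_jQ_j\cdot(\chi/d)^j$. Then $Q(h^{k+1})=b_h(k)h^k$ for all $k\geq 0$, so Lemma \ref{lem:Ann} applies to $b_h(\chi/d)-Qh$.
\end{proof}

\section{Polar parts and localization}
\label{sec:Loc}

Put $\tth:=h-w_0^d$, $\theta:=w_0\partial_{w_0}$ and $\tchi:=\theta+\chi$. For $\beta_0\in\dC$ we consider the $D_{\tV}$-modules
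\begin{equation}\label{eq:Modules}
\check{\cM}:=\frac{D_{\tV}}{D_{\tV}\langle\tth,\delta_1,\ldots,\delta_{n-1},\tchi-\beta_0\rangle},
\qquad\qquad
B:=\frac{A_{\tV}[w_0^{-1},\tth^{-1}]}{A_{\tV}[w_0^{-1}]}.
\end{equation}
Let $u\in\check{\cM}$ be the class of $1$. Denote by $Bw_0^{\beta_0}$ the twist of $B$ by the symbol $w_0^{\beta_0}$, with the action given by the product rule. It is isomorphic to $B$ if $\beta_0\in\dZ$. The element $[w_0^d/\tth]\,w_0^{\beta_0}$ is killed by $\tth$, by the $\delta_i$ and by $\tchi-\beta_0$. Hence there is a $D_{\tV}$-linear map
$$
\varphi:\check{\cM}\longrightarrow Bw_0^{\beta_0},\qquad u\longmapsto[w_0^d/\tth]\,w_0^{\beta_0}.
$$

\begin{lemma}\label{lem:Series}
For any $\beta_0\in\dC$, the map $\varphi$ is injective on $M_0:=D_V[w_0]\,u$.
\end{lemma}

\begin{proof}
Since $w_0$ commutes with $D_V$ and $w_0^du=hu$, any $m\in M_0$ has the form $\sum_{j=0}^{d-1}w_0^jP_ju$ with $P_j\in D_V$. Then $\varphi(m)=[w_0^d\,r]\,w_0^{\beta_0}$, where $r:=\sum_jw_0^jP_j(1/\tth)\in A_{\tV}[\tth^{-1}]$. Expanding $1/\tth$ as a geometric series in $A_V((w_0^{-1}))$, we get
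$$
r=-\sum_{j=0}^{d-1}\sum_{k\geq0}P_j(h^k)\,w_0^{\,j-d(k+1)}.
$$
The exponents of $w_0$ in this sum are negative and pairwise distinct.

Suppose that $\varphi(m)=0$. Then $r$ lies in $A_{\tV}[\tth^{-1}]\cap A_{\tV}[w_0^{-1}]$, which equals $A_{\tV}$ because $\tth$ and $w_0$ are coprime. A polynomial involves no negative powers of $w_0$, so $P_j(h^k)=0$ for all $j$ and $k$. By Lemma \ref{lem:Ann} each $P_j$ lies in $J$, and so $m=0$.
\end{proof}

\begin{theorem}\label{theo:Loc}
Suppose that $b_h\big((\beta_0-k)/d\big)\neq0$ for all integers $k\geq0$. Then $w_0$ acts bijectively on $\check{\cM}$, and $\varphi$ is an isomorphism.
\end{theorem}

\begin{proof}
Put $M_{-1}:=w_0M_0$ and $M_k:=\sum_{j=0}^k\partial_{w_0}^jM_0$ for $k\geq0$. These $D_V$-submodules form an increasing exhaustive filtration of $\check{\cM}$. Since $\theta u=(\beta_0-\chi)u$, we have $\theta M_0\subset M_0$. The identities $\partial_{w_0}w_0=\theta+1$ and $(\theta+j)\partial_{w_0}^j=\partial_{w_0}^j\theta$ then give
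$$
\partial_{w_0}M_k\subset M_{k+1}\quad\text{and}\quad w_0M_{k+1}\subset M_k\qquad\text{for all }k\geq-1.
$$
So for $k\geq 0$, the action of $\theta$ on $G_k:=M_k/M_{k-1}$ factors as
\begin{equation}\label{eq:Factor}
G_k\xrightarrow{\ \partial_{w_0}\ }G_{k+1}\xrightarrow{\ w_0\ }G_k,
\end{equation}
and the first arrow is surjective by construction.

Corollary \ref{cor:Bernstein} yields
$$
b_h\big((\beta_0-\theta)/d\big)\,u=b_h(\chi/d)\,u=Qh\,u=w_0^d\,Qu\in M_{-1}.
$$
The class of $u$ generates $G_0$ over $D_V$, and $\theta$ commutes with $D_V$. Hence $b_h((\beta_0-\theta)/d)$ kills $G_0$. Applying the surjection $\partial_{w_0}^k:G_0\to G_k$, we see that $b_h((\beta_0-k-\theta)/d)$ kills $G_k$. By assumption this polynomial in $\theta$ has a non-zero constant term. Thus $\theta$ is bijective on $G_k$, and so both arrows in \eqref{eq:Factor} are bijective.

The map $w_0:M_0\to M_{-1}$ is surjective by definition. It is injective by Lemma \ref{lem:Series}, as $w_0$ is invertible on $Bw_0^{\beta_0}$. By induction on $k$ and the five lemma, $w_0:M_{k+1}\to M_k$ is bijective for all $k\geq-1$. Hence $w_0$ is bijective on $\check{\cM}$.

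If $m\in M_k\cap\ker\varphi$ with $k\geq 0$, then $w_0^km\in M_0\cap\ker\varphi=0$, so $m=0$. Finally, the image of $\varphi$ is stable under $w_0^{-1}$, and thus contains $[\tth^{-1}]\,w_0^{\beta_0}$. The formula
$$
(\theta-\beta_0)\big([\tth^{-k}]\,w_0^{\beta_0}\big)=kd\,w_0^d\,[\tth^{-k-1}]\,w_0^{\beta_0}
$$
shows that it contains $[\tth^{-k}]\,w_0^{\beta_0}$ for all $k\geq1$. These elements generate $Bw_0^{\beta_0}$ over $A_{\tV}[w_0^{-1}]$.
\end{proof}

\textbf{Remark:} The argument with the $G_k$ is the usual one for $V$-filtrations, due to Kashiwara and Malgrange \cite{Kas,Mal}. A similar filtration is placed on a quotient of the Spencer complex in \cite[Theorem 3.5]{NS}, and the $V$-filtration of the graph embedding of a strongly Koszul free divisor is studied in \cite{CNS}. This argument alone cannot give injectivity: the generator of $D_{\tV}/D_{\tV}w_0$ is killed by $\theta+1$, a polynomial without roots in $\dZ_{\geq0}$, and yet it is killed by $w_0$. Lemma \ref{lem:Series} supplies the missing information, which in \cite{NS} comes from the resolution.

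\section{Tautological systems and mixed Hodge modules}
\label{sec:Taut}

From now on $D$ is a \emph{linear} free divisor \cite{BM}, meaning that $\Der(-\log D)$ has a basis of vector fields with linear coefficients. Then $h$ is homogeneous of degree $d=n$, and we take $\chi=\sum_{i=1}^nw_i\partial_{w_i}$. Let $G_D$ and $A_D$ be the identity components of the groups of linear automorphisms of $V$ preserving $D$ and $h$, respectively. The Lie algebra $\fg_D=\fa_D\oplus\dC\chi$ is the $n$-dimensional space of linear fields in $\Der(-\log D)$, and we let $\delta_1,\ldots,\delta_{n-1}$ be a basis of $\fa_D$.

We assume that $D$ is \emph{reductive}, i.e., that $G_D$ is reductive. Then the following holds.
\begin{enumerate}
\item[(a)] $\fa_D$ consists of the elements of $\fg_D$ of trace zero \cite[Corollary 2.9]{dGMS}.
\item[(b)] The dual action of $G_D$ on $V^\vee$ has an open orbit, whose complement $D^\vee$ is a linear free divisor, called the dual divisor \cite[Proposition 3.7]{dGMS}.
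\end{enumerate}

Fix $p\in V\setminus D$. Rescaling $h$ changes neither $b_h$ nor the module \eqref{eq:Taut}, so we may suppose that $h(p)=1$. The group $\dG_m\times A_D$ acts on $\tV$, the first factor by scaling all coordinates. Let $\widetilde X$ be the closure of the orbit of $(1,p)$.

\begin{definition}\label{def:Taut}
The tautological system of $D$ with parameter $\beta_0$ is
$$
\cM:=\FL\Big(D_{\tV}\big/D_{\tV}\langle I(\widetilde X),\,\fa_D,\,\tchi-\beta_0\rangle\Big).
$$
\end{definition}

We first check that this is the module of the introduction (compare \cite[Lemma 4.4]{NS}).

\begin{lemma}\label{lem:Presentation}
We have $\cM=\FL(\check{\cM})$ with $\check{\cM}$ as in \eqref{eq:Modules}, and $\cM$ has the presentation \eqref{eq:Taut}.
\end{lemma}

\begin{proof}
The $\delta_i$ are linearly independent at $p$, so $\widetilde X$ has dimension $n$. The polynomial $\tth$ vanishes on $\widetilde X$, and it is irreducible by Eisenstein's criterion, since $h$ is reduced. Hence $I(\widetilde X)=(\tth)$, which is the first claim.

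Up to sign, the Fourier-Laplace transformation turns $\tth$ and $\tchi-\beta_0$ into the first and the last operator in \eqref{eq:Taut}. By (a), it turns $\sum a_{kl}w_l\partial_{w_k}\in\fa_D$ into $-\sum a_{kl}\lambda_k\partial_{\lambda_l}$, the corresponding field of the dual action. By (b) and a dimension count, the dual action identifies $G_D$ with $G_{D^\vee}$. Applying (a) to both divisors, we see that it identifies $\fa_D$ with $\fa_{D^\vee}$. The latter generates the same left ideal as the $\delta_i^\vee$.
\end{proof}

Next we describe $\FL(B)$ as a direct image. We use a second copy of $V$, with coordinates $x_1,\ldots,x_n$. The hypersurface $X:=\{h(x)=1\}$ is smooth by Euler's identity. Let $\iota:X\hookrightarrow V$ and $j:\dG_m\hookrightarrow\dA^1_z$ be the inclusions, and let $j_\dag\cO_{\dG_m}$ be the holonomic dual of $j_+\cO_{\dG_m}=D_{\dA^1}/D_{\dA^1}\partial_zz$. Thus
$$
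\iota_+\cO_X=\dC[x,(h(x)-1)^{-1}]\big/\dC[x]
\qquad\text{and}\qquad
j_\dag\cO_{\dG_m}=D_{\dA^1}/D_{\dA^1}z\partial_z.
$$
Consider the module $E:=\iota_+\cO_X\boxtimes j_\dag\cO_{\dG_m}\boxtimes\cO_{V^\vee}$ and the morphism
$$
q:V\times\dA^1_z\times V^\vee\longrightarrow\tV^\vee,\qquad
(x,z,\lambda_1,\ldots,\lambda_n)\longmapsto\Big(z-\sum_{i=1}^n\lambda_ix_i,\ \lambda_1,\ldots,\lambda_n\Big).
$$
The following is an affine form of the comparison between the Fourier and Radon transformations \cite{Bry,DE,Rei}; see also \cite{RW,Dir} for general monodromic modules. In our situation it follows from the chain rule.

\begin{proposition}\label{prop:Fourier}
There is an isomorphism $\FL(B)\cong\cH^0q_+E$.
\end{proposition}

\begin{proof}
Substitute $w_0=t$ and $w_i=tx_i$ for $i\geq1$. Then $\tth=t^d(h(x)-1)$, so that
$$
B=\iota_+\cO_X\otimes_\dC\dC[t,t^{-1}],\qquad
\partial_{x_i}=w_0\partial_{w_i},\qquad
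\partial_t=\partial_{w_0}+w_0^{-1}\chi.
$$
The $\dC[t]\langle\partial_t\rangle$-module $\dC[t,t^{-1}]$ is generated by $t^{-1}$, with annihilator generated by $\partial_tt$. Letting $\partial_z$ act as $t$ and $z$ as $-\partial_t$ therefore identifies it with $j_\dag\cO_{\dG_m}$. In this way $E=B[\lambda_1,\ldots,\lambda_n]$.

Now replace the coordinate $z$ by $\lambda_0:=z-\sum_{i\geq1}\lambda_ix_i$, so that $q$ becomes the projection $V\times\tV^\vee\to\tV^\vee$. The new coordinate vector fields, marked by a prime, act on $E$ by
$$
\partial'_{x_i}=\partial_{x_i}+\lambda_i\partial_z=(\partial_{w_i}+\lambda_i)\,w_0,\qquad
\partial'_{\lambda_0}=\partial_z=w_0,\qquad
\partial'_{\lambda_i}=\partial_{\lambda_i}+x_i\partial_z=\partial_{\lambda_i}+w_i,
$$
where $1\leq i\leq n$. For a projection, $\cH^0q_+$ is the top cohomology of the relative de Rham complex \cite[Proposition 1.5.28]{HTT}. As $w_0$ is invertible on $E$, we obtain
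$$
\cH^0q_+E=E\Big/\sum_{i=1}^n\partial'_{x_i}E
=B[\lambda_1,\ldots,\lambda_n]\Big/\sum_{i=1}^n(\lambda_i+\partial_{w_i})B[\lambda_1,\ldots,\lambda_n].
$$
The natural map from $B$ to this quotient is bijective, with inverse $\lambda^\alpha m\mapsto(-\partial_w)^\alpha m$ for $m\in B$. Transport the module structure to $B$. Then $\partial'_{\lambda_i}$ acts as $w_i$ for $i\geq0$, and $\lambda_i$ acts as $-\partial_{w_i}$ for $i\geq1$. Finally, $\lambda_0=z-\sum_{i\geq 1}\lambda_ix_i$ acts as
$$
-\partial_t+w_0^{-1}\sum_{i=1}^n\partial_{w_i}w_i
=-\partial_{w_0}+nw_0^{-1}
=w_0^n\,(-\partial_{w_0})\,w_0^{-n}.
$$
Hence $m\mapsto[w_0^nm]$ is an isomorphism from $\FL(B)$ onto $\cH^0q_+E$.
\end{proof}

We need the following part of M.~Saito's theory (\cite[Theorem 0.1 and \S4]{Sai}, see also \cite[\S8.3]{HTT}). For a smooth variety $Y$, the module $\cO_Y$ underlies an object $\dQ_Y^H[\dim Y]$ of the category $\MHM(Y)$ of algebraic mixed Hodge modules over $\dQ$. The bounded derived categories carry functors $f_*$, $f_!$, $\boxtimes$ and $\cH^0$, which lift the functors $f_+$, $f_\dag$, $\boxtimes$ and $\cH^0$ on $\cD$-modules. Together with Lemma \ref{lem:Presentation}, the next statement gives Theorem \ref{theo:Main}.

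\begin{theorem}\label{theo:MHM}
Let $D$ be a reductive linear free divisor satisfying (SK), and let $\beta_0<c$ be an integer. Then $\cM$ underlies
$$
\cH^0q_*\Big(\iota_*\dQ_X^H[n-1]\boxtimes j_!\dQ^H_{\dG_m}[1]\boxtimes\dQ^H_{V^\vee}[n]\Big)\in\MHM(\tV^\vee).
$$
\end{theorem}

\begin{proof}
By the definition of $c$, none of the numbers $(\beta_0-k)/n$ with $k\in\dZ_{\geq0}$ is a root of $b_h$. Theorem \ref{theo:Loc} gives $\check{\cM}\cong Bw_0^{\beta_0}\cong B$. By Lemma \ref{lem:Presentation} and Proposition \ref{prop:Fourier}, we get $\cM\cong\FL(B)\cong\cH^0q_+E$. This is the $\cD$-module underlying the displayed object.
\end{proof}

\textbf{Remark:} Freeness and (SK) were needed only to find generators of the annihilator of the powers of $h$, and reductivity only for the presentation \eqref{eq:Taut}. Let $h$ be any homogeneous polynomial of degree $d\geq1$, and define $J$ to be the left ideal of all $P\in D_V$ with $P(h^k)=0$ for every $k\geq0$. Then Lemma \ref{lem:Ann} holds by definition, and the geometric series shows that $J$ kills $1/\tth$, so $\varphi$ is still defined. The proofs of Corollary \ref{cor:Bernstein}, Lemma \ref{lem:Series}, Theorem \ref{theo:Loc} and Proposition \ref{prop:Fourier} apply unchanged. Hence $\FL\big(D_{\tV}/D_{\tV}\langle\tth,J,\tchi-\beta_0\rangle\big)$ underlies a mixed Hodge module for every integer $\beta_0$ satisfying the hypothesis of Theorem \ref{theo:Loc}.

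\end{document}
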